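\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathrm{Z}}

\begin{document}

\title[A change of variable for the MIP]{A change of variable and the reduction theorem for the modular isomorphism problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16S34 (20C05, 20D15)}
\keywords{Cancellation, direct factor, modular group algebra, modular isomorphism problem}

\begin{abstract}
We give a short proof of the theorem of Margolis, Sakurai and Stanojkovski that an elementary abelian direct factor cancels from an isomorphism of modular group algebras. The proof is a change of variable in a truncated polynomial ring. It uses no group-theoretic invariants and covers abelian factors of any exponent over any field of characteristic $p$.
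\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a field of characteristic $p>0$ and let $G$ and $H$ be finite $p$-groups. The \emph{modular isomorphism problem} concerns the validity of the implication
\[
FG\cong FH \implies G\cong H.
\]
It holds for many classes of groups, surveyed in \cite{Mar22}, but fails for certain $2$-groups \cite{GLMdR22}. The first structural reduction of the problem is due to Margolis, Sakurai and Stanojkovski \cite[Theorem~A]{MSS23}, who proved the following theorem for elementary abelian $E$.

\begin{main}\label{main:cancel}
Let $F$ be a field of characteristic $p>0$ and let $E$, $G$ and $H$ be finite $p$-groups, with $E$ abelian. Then
\[
F[E\times G]\cong F[E\times H]\implies FG\cong FH.
\]
\end{main}

The purpose of this note is to prove Theorem~\ref{main:cancel} in a few lines. If $E$ is cyclic of order $q$, the hypothesis presents one algebra $R$ both as $FG[x]/(x^q)$ and as $FH[y]/(y^q)$. We show that some $z\in\{x,\,y,\,x+y\}$ can serve as the variable in both presentations, so that
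\[
FG\cong R/zR\cong FH.
\]
The only result on group algebras that enters is that $R$ is local.

In \cite[Theorem~4.1]{MSS23} the reduction is also given in a sharper form, where the two abelian factors are not assumed to be isomorphic. That form is the case $n=1$ of the next theorem, which we deduce from Theorem~\ref{main:cancel}.

\begin{main}\label{main:maximal}
Let $F$ be a field of characteristic $p>0$ and $n$ a positive integer. Let $G=T\times U$ and $H=S\times V$ be finite $p$-groups, where $T$ and $S$ are abelian of exponent at most $p^n$, while $U$ and $V$ have no non-trivial cyclic direct factor of order at most $p^n$. Then
\[
FG\cong FH\iff T\cong S\ \textup{ and }\ FU\cong FV.
\]
\end{main}

Both statements are known, and our contribution is the proof. The argument in \cite{MSS23} also ends by realizing two group algebras as the same quotient. To get there, it shows that $FG$ determines the isomorphism type of the intersection of the socle and the Frattini subgroup of $G$, splits off a maximal elementary abelian factor, and recognizes suitable ideals by an induction along the powers of the augmentation ideal. Garc\'{\i}a-Lucas \cite{GL24} extended this approach to all abelian factors over the prime field; see also \cite{GLdRS26}. Recently Sakurai \cite{Sak26} proved that finite-dimensional split local algebras factor uniquely into irreducible tensor factors. This yields Theorem~\ref{main:cancel} even for non-abelian $E$, a case our method does not reach, and, together with \cite[Proposition~C]{GL24}, it yields Theorem~\ref{main:maximal}. Sakurai's proof factorizes retracts of tensor products by means of Fitting's lemma and cotangent spaces, and then matches irreducible factors inductively. Our proof of Theorem~\ref{main:cancel} needs none of these steps; in particular, $G$, $H$ and their group algebras are never decomposed.

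Comparing two coefficient rings through a change of variable is an old idea in the study of power series rings \cite{OMa72,Kim74,Ham75}. The closest relative of our argument is Hamann's theorem \cite{Ham75} that $A[[X]]\cong B[[Y]]$ implies $A\cong B$ for commutative local rings. To our recollection the sum of the two variables is already used there, and we claim no originality for this device, which also resembles the cancellation of modules with local endomorphism ring \cite{Eva73}. The point made here is that it applies to modular group algebras: the coefficients need not commute, and the relation $x^q=0$ survives addition because $q$ is a power of the characteristic.

Section~\ref{sec:prel} fixes the terminology. Theorem~\ref{main:cancel} is proved in Section~\ref{sec:variables} and Theorem~\ref{main:maximal} in Section~\ref{sec:factors}. In Section~\ref{sec:appl} we apply the same argument to finite groups that are not $p$-groups.

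\section{Preliminaries and notation}\label{sec:prel}

We fix a prime $p$, a field $F$ of characteristic $p$ and finite $p$-groups $G$ and $H$. The letter $q$ stands for a power of $p$ greater than $1$, and $\Z(X)$ for the center of a group or an algebra $X$.

\subsection{Algebras}
Algebras, subalgebras and homomorphisms are unital and defined over $F$. An algebra is \emph{local} if its non-units form an ideal. In a local algebra, $1+u$ is a unit whenever $u$ is not.

\begin{dfn}
Let $A$ be a subalgebra of an algebra $R$. An element $x\in \Z(R)$ is a \emph{$q$-variable} of $R$ over $A$ if $x^q=0$ and $1,x,\dots,x^{q-1}$ is a basis of $R$ as a left $A$-module.
\end{dfn}

For such an $x$, the algebra $R$ is the direct sum of the subalgebra $A$ and the ideal $xR$. Taking constant terms is therefore a homomorphism $R\to A$, and
\begin{equation}\label{eq:quotient}
R/xR\cong A.
\end{equation}

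\subsection{Group algebras}\label{sec:groupalg}
The algebra $FG$ is local, its non-units forming the augmentation ideal; see \cite[Chapter~8, Lemma~1.17]{Pas77}.

If $C=\langle c\rangle$ is cyclic of order $q$, then $c-1$ is a $q$-variable of $F[C\times G]$ over $FG$. Indeed, it is central, $(c-1)^q=c^q-1=0$, and the powers $(c-1)^i$ with $0\le i<q$ arise from the basis $1,c,\dots,c^{q-1}$ by a unitriangular matrix.

\section{Common variables}\label{sec:variables}

This section contains the whole proof of Theorem~\ref{main:cancel}, which follows from a statement about local algebras.

\begin{thm}\label{thm:common}
Let $R$ be a local algebra with a $q$-variable $x$ over a subalgebra $A$ and a $q$-variable $y$ over a subalgebra $B$. Then one of $x$, $y$, $x+y$ is a $q$-variable over both $A$ and $B$. In particular, $A\cong B$.
\end{thm}

\begin{lem}\label{lem:change}
Let $x$ be a $q$-variable of an algebra $R$ over $A$ and let $z\in\Z(R)$ satisfy $z^q=0$. If $z=a+ux$ with $a\in A$ and $u$ a unit of $R$, then $z$ is a $q$-variable over $A$.
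\end{lem}

\begin{proof}
The constant term $u_0$ of $u$ is a unit of $A$. Since $x$ is central and $a$ commutes with $ux=z-a$, for $0\le i<q$ we have
\[
(ux)^i\in u_0^i\,x^i+\sum_{j>i}Ax^j
\qquad\text{and}\qquad
z^i\in (ux)^i+\sum_{j<i}A\,(ux)^j.
\]
A triangular matrix over $A$ with units on the diagonal is invertible. Hence the elements $(ux)^i$ form a basis of $R$ over $A$, and then so do the elements $z^i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
Write
\[
y=a+ux\quad\text{and}\quad x=b+vy,\qquad\text{with } a\in A,\ b\in B \text{ and } u,v\in R.
\]
By Lemma~\ref{lem:change}, if $u$ is a unit then $y$ is a $q$-variable over both subalgebras, and if $v$ is a unit then $x$ is. Otherwise $1+u$ and $1+v$ are units. The element
\[
x+y=a+(1+u)x=b+(1+v)y
\]
is central and $(x+y)^q=x^q+y^q=0$, so the lemma shows that it is a $q$-variable over both subalgebras. In each case \eqref{eq:quotient} gives $A\cong B$.
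\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:cancel}]
As $E$ is a direct product of cyclic groups, which can be cancelled one at a time, we may take $E$ cyclic of order $q$. By Section~\ref{sec:groupalg}, the algebra $F[E\times G]\cong F[E\times H]$ is local and has $q$-variables over $FG$ and over a copy of $FH$. Theorem~\ref{thm:common} gives $FG\cong FH$.
\end{proof}

\section{Cyclic direct factors}\label{sec:factors}

To pass from Theorem~\ref{main:cancel} to Theorem~\ref{main:maximal}, we need to know that a group algebra detects cyclic direct factors. This is a consequence of \cite[Proposition~C]{GL24}, and we give a direct proof.

\begin{prop}\label{prop:detect}
Let $C$ be cyclic of order $q$ and let $K$ be a finite $p$-group. If $FH\cong F[C\times K]$, then $H$ has a direct factor isomorphic to $C$.
\end{prop}

Non-central conjugacy classes of $H$ have size divisible by $p$, so every class function $f\colon H\to F$ satisfies
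\begin{equation}\label{eq:class}
\sum_{h\in H}f(h)=\sum_{h\in\Z(H)}f(h).
\end{equation}
Put $\Omega=\{g\in\Z(H)\mid g^q=1\}$. The following computation is standard; compare \cite[Section~III.6]{Seh78} and \cite[Section~2.1]{MSS23}.

\begin{lem}\label{lem:cosets}
Let $x=\sum_{h\in H}\alpha_hh$ be a central element of $FH$ with $x^q=0$. Then $\sum_{h\in g\Omega}\alpha_h=0$ for every $g\in\Z(H)$.
\end{lem}

\begin{proof}
The coefficient of $g\in\Z(H)$ in the product of two central elements $\sum\beta_hh$ and $\sum\gamma_hh$ is $\sum_{h\in H}\beta_h\gamma_{h^{-1}g}$. By \eqref{eq:class}, this sum may be restricted to $h\in\Z(H)$. Deleting the terms outside $\Z(H)$ is thus an algebra homomorphism $\Z(FH)\to F\Z(H)$, the Brauer homomorphism. Applying it to $x^q=0$, we obtain
\[
0=\Big(\sum_{h\in\Z(H)}\alpha_hh\Big)^q=\sum_{g\Omega\in\Z(H)/\Omega}\Big(\sum_{h\in g\Omega}\alpha_h\Big)^q g^q,
\]
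and distinct cosets $g\Omega$ give distinct elements $g^q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:detect}]
Let $c$ generate $C$ and put $t=c-1$, so that $FC=F[t]/(t^q)$. Let $\pi\colon FH\to FC$ be the given isomorphism followed by the natural projection. The element $x=\sum\alpha_hh$ of $FH$ corresponding to $t\in F[C\times K]$ is central and satisfies $x^q=0$ and $\pi(x)=t$.

For $h\in H$, the unit $\pi(h)$ has $p$-power order and hence constant term $1$. We can therefore write
\[
\pi(h)\equiv 1+\lambda(h)t \pmod{t^2},
\]
where $\lambda$ is a homomorphism from $H$ to the additive group of $F$, and we have $\pi(h)^q=1$. Comparing coefficients of $t$ in $\pi(x)=t$ and using \eqref{eq:class}, we find
\[
1=\sum_{h\in H}\alpha_h\lambda(h)=\sum_{h\in\Z(H)}\alpha_h\lambda(h).
\]
If $\lambda$ vanished on $\Omega$, it would be constant on the cosets of $\Omega$, and the last sum would be zero by Lemma~\ref{lem:cosets}. So there is $g\in\Omega$ with $\lambda(g)\ne0$.

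The coefficient of $t^{q/p}$ in $\pi(g)^{q/p}$ is $\lambda(g)^{q/p}\neq0$, so both $g$ and $\pi(g)$ have order $q$. Being of maximal order in the finite abelian $p$-group $\pi(H)$, the element $\pi(g)$ generates a direct factor, say $\pi(H)=\langle\pi(g)\rangle\times M$. The preimage $N$ of $M$ in $H$ is normal of index $q$ and meets the central subgroup $\langle g\rangle$ trivially. Hence $H=\langle g\rangle\times N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:maximal}]
The implication from right to left holds because $FG\cong FT\otimes_F FU$ and $FH\cong FS\otimes_F FV$. For the other one, suppose that $FG\cong FH$ and use induction on $|G|$. There is nothing to prove if $T=S=1$, so by symmetry we may write $T=C\times T_1$ with $C$ cyclic and $1<|C|\le p^n$. By Proposition~\ref{prop:detect}, the group $C$ is isomorphic to a direct factor of $S\times V$. By the Krull--Remak--Schmidt theorem, it is then isomorphic to a direct factor of $S$ or of $V$, and the latter is excluded by hypothesis. Thus $S\cong C\times S_1$ for some $S_1$, and Theorem~\ref{main:cancel} gives $F[T_1\times U]\cong F[S_1\times V]$. By induction $T_1\cong S_1$ and $FU\cong FV$, and so also $T\cong S$.
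\end{proof}

\begin{rmk}
Write $\Psi(G)$ for the socle and $\Phi(G)$ for the Frattini subgroup of $G$. In the decompositions $G=T\times U$ of \cite[Theorem~4.1]{MSS23}, the factor $T$ is elementary abelian of order $|\Psi(G):\Psi(G)\cap\Phi(G)|$. As $\Psi(G)=T\times\Psi(U)$ and $\Phi(G)=\Phi(U)$, this forces $\Psi(U)\subseteq\Phi(U)$, so $U$ has no direct factor of order $p$. Moreover, elementary abelian $p$-groups $T$ and $S$ are isomorphic exactly when $FT\cong FS$. Hence that theorem is indeed contained in the case $n=1$ of Theorem~\ref{main:maximal}.
\end{rmk}

\section{An application}\label{sec:appl}

Locality was used only to invert $1+u$ and $1+v$, and for finite-dimensional algebras it can be dropped. In particular, Theorem~\ref{main:cancel} remains true when $G$ and $H$ are arbitrary finite groups.

\begin{prop}
Let $A$ and $B$ be finite-dimensional algebras and $E$ a finite abelian $p$-group. If $FE\otimes_FA\cong FE\otimes_FB$, then $A\cong B$.
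\end{prop}

\begin{proof}
We may again take $E$ cyclic of order $q$, so that one algebra $R$ has $q$-variables $x$ over $A$ and $y$ over $B$. If $r=\sum_{i<q}a_ix^i$ with $a_i\in A$ is central, then comparing coefficients shows that each $a_i$ commutes with $A$ and so is central. The same holds for $y$ and $B$.

This has two consequences. First, $u$ and $v$ in the proof of Theorem~\ref{thm:common} can be chosen central, so that theorem holds for every algebra whose center is local. Second, $r^q=a_0^q\in A$, so every central idempotent of $R$ lies in $A$, and likewise in $B$. If $e$ is a primitive central idempotent of $R$, then $Re$ has local center and has the $q$-variables $xe$ over $Ae$ and $ye$ over $Be$. Thus $Ae\cong Be$, and taking the product over all such $e$ gives $A\cong B$.
\end{proof}

\begin{thebibliography}{GLMdR22}

\bibitem[Eva73]{Eva73}
E.~G. Evans, Jr., \emph{Krull--Schmidt and cancellation over local rings}, Pacific J. Math. \textbf{46} (1973), 115--121.

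\bibitem[GL24]{GL24}
D.~Garc\'{\i}a-Lucas, \emph{The modular isomorphism problem and abelian direct factors}, Mediterr. J. Math. \textbf{21} (2024), Paper No.~18.

\bibitem[GLdRS26]{GLdRS26}
D.~Garc\'{\i}a-Lucas, \'A.~del R\'{\i}o and T.~Sakurai, \emph{On commutative tensor factors of group algebras}, Algebr. Represent. Theory \textbf{29} (2026), 153--160.

\bibitem[GLMdR22]{GLMdR22}
D.~Garc\'{\i}a-Lucas, L.~Margolis and \'A.~del R\'{\i}o, \emph{Non-isomorphic $2$-groups with isomorphic modular group algebras}, J. Reine Angew. Math. \textbf{783} (2022), 269--274.

\bibitem[Ham75]{Ham75}
E.~Hamann, \emph{On power-invariance}, Pacific J. Math. \textbf{61} (1975), 153--159.

\bibitem[Kim74]{Kim74}
J.~H. Kim, \emph{Power invariant rings}, Pacific J. Math. \textbf{51} (1974), 207--213.

\bibitem[Mar22]{Mar22}
L.~Margolis, \emph{The modular isomorphism problem: a survey}, Jahresber. Dtsch. Math.-Ver. \textbf{124} (2022), 157--196.

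\bibitem[MSS23]{MSS23}
L.~Margolis, T.~Sakurai and M.~Stanojkovski, \emph{Abelian invariants and a reduction theorem for the modular isomorphism problem}, J. Algebra \textbf{636} (2023), 533--559; arXiv:2110.10025.

\bibitem[OMa72]{OMa72}
M.~J. O'Malley, \emph{Isomorphic power series rings}, Pacific J. Math. \textbf{41} (1972), 503--512.

\bibitem[Pas77]{Pas77}
D.~S. Passman, \emph{The algebraic structure of group rings}, Wiley-Interscience, New York, 1977.

\bibitem[Sak26]{Sak26}
T.~Sakurai, \emph{Tensor factorization of local algebras}, preprint (2026), arXiv:2609.38323.

\bibitem[Seh78]{Seh78}
S.~K. Sehgal, \emph{Topics in group rings}, Marcel Dekker, New York, 1978.

\end{thebibliography}

\end{document}
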